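\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mtil}{\widetilde{\mathcal{M}}}
\newcommand{\Mfr}{\mathfrak{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\trop}{trop}
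\DeclareMathOperator{\Spec}{Spec}

\title[The dual complex of $\M_{g,n}(\PP^r,d)$]{The dual complex of $\M_{g,n}(\PP^r,d)$ via automorphisms of the target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kannan--Song that the dual boundary complex of $\M_{g,n}(\PP^r,d)$ is contractible for $g\leq 1$ and $d>g$, apart from two cases with empty boundary. The contraction comes from moving a map by a generic linear transformation of the target. It requires no information about boundary strata, and works in every genus for any smooth connected $\PGL_{r+1}$-invariant locus of maps. Independently, we give a short proof of their description of the boundary strata in genus one.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the boundary of the stack $\M_{g,n}(\PP^r,d)$ of degree $d$ maps to $\PP^r$ whose domain is a smooth complex curve of genus $g$ with $n$ markings. Throughout, $r\geq 1$. Normal crossings compactifications are given in genus zero by the Kontsevich space $\Mbar_{0,n}(\PP^r,d)$ \cite{FP}, and in genus one by the space $\Mtil_{1,n}(\PP^r,d)$ of Ranganathan--Santos-Parker--Wise \cite{RSPW}, which refines the desingularization of Vakil--Zinger \cite{VZ}.

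Kannan and Song \cite{KS} showed that the dual complexes of these two compactifications are contractible, after first determining all of their cells. We show that contractibility follows directly from the action of $\PGL_{r+1}$ on the target.

\begin{mainthm}\label{thm:general}
Suppose that $d\geq 2$, or that $d=1$ and $n\geq 2$. Let $\X\subseteq\M_{g,n}(\PP^r,d)$ be a nonempty, smooth, connected, locally closed substack which is invariant under $\PGL_{r+1}$. Then the dual complex of every normal crossings compactification of $\X$ is contractible.
\end{mainthm}

One may take $\X=\M_{g,n}(\PP^r,d)$ whenever $d>\max(g,2g-2)$ (Lemma \ref{lem:smooth}). For $g\leq 1$ this gives the main theorem of \cite{KS}.

\begin{mainthm}[{\cite[Theorem B]{KS}}]\label{thm:main}
The following divisors have contractible dual complexes:
\begin{enumerate}[(1)]
\item $\Mbar_{0,n}(\PP^r,d)\smallsetminus\M_{0,n}(\PP^r,d)$, for $d>0$ and $(n,d)\neq(0,1),(1,1)$;
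\item $\Mtil_{1,n}(\PP^r,d)\smallsetminus\M_{1,n}(\PP^r,d)$, for $d>1$.
\end{enumerate}
\end{mainthm}

\begin{rem*}
The two exclusions in (1) are not listed in \cite{KS}, but they are necessary. The spaces of lines and of pointed lines in $\PP^r$ are already proper, so their dual complexes are empty.
\end{rem*}

The reduced rational cohomology of the dual complex computes the weight zero compactly supported cohomology \cite[Theorem 5.8]{CGP}. Hence \cite[Corollary C]{KS} also extends to higher genus.

\begin{maincor}
For $\X$ as in Theorem \ref{thm:general}, we have $W_0H^k_c(\X;\mathbb{Q})=0$ for all $k$. Equivalently, the top-weight cohomology of $\X$ vanishes.
\end{maincor}

\subsection*{Contractibility via the target}
The cone over the dual complex is a retract of the space of maps $f\in\X$ defined over valued fields, and the maps sent to the apex are those with good reduction. We deform $f=[f_0:\cdots:f_r]$ to
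\[ [f_0+a_0f_0+\cdots+a_rf_r:f_1:\cdots:f_r], \]
where the $a_j$ are generic elements of absolute value $s$. For $s\leq 1$ this change of coordinates is invertible over the valuation ring, so bad reduction remains bad. For $s>1$ every map acquires bad reduction, because $d$ lines bubble off. Once $s>1$, we can therefore shrink the cone to a point without the image ever meeting the apex.

Besides standard properties of stable maps, the only input is the existence of the retraction, which holds for every normal crossings compactification. In particular we do not use radial alignments, the factorization property, the irreducibility or nonemptiness of strata, or a model of the dual complex by graphs.

\subsection*{Boundary strata in genus one}
The description of the strata is of interest in itself, and it too has a short proof. The notation in the next statement is recalled in Section \ref{sec:strata}, which is independent of Sections \ref{sec:prelim} and \ref{sec:topology}.

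\begin{mainthm}[{\cite[Theorem A]{KS}}]\label{thm:strata}
Let $d>0$. The stratum $\Mtil(\G,\rho)\subseteq\Mtil_{1,n}(\PP^r,d)$ of a stable radially-aligned graph is nonempty if and only if $d_{\min}(\G,\rho)>1$, and it is then irreducible. The dual complex of the boundary is the complex of graphs $\Delta_{1,n}(d)$.
\end{mainthm}

In \cite{KS} the strata are built inductively from spaces of rational maps with prescribed tangent vectors. We work with sections of a line bundle on the whole curve, and exhibit each stratum as the image of an open subset of a vector bundle.

\subsection*{Related work}
The degeneration of a general translate of a stable map to a contracted curve with lines attached is due to Kim--Pandharipande \cite[Proposition 2]{KP}, who used it to prove that spaces of stable maps are connected. Lemma \ref{lem:large} is a version of their computation over a valued field. On dual graphs it resembles the \emph{sprouting} operation of \cite{KS}, which suggested our homotopy. Moving a point by the generic point of a growing polydisc in a group is a technique of Berkovich \cite[\S 6.1]{Ber}, which also underlies \cite{Thu}. Our contribution is to combine these two ideas into a contraction of the dual complex.

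In Section \ref{sec:strata}, the vanishing of $H^1$ on the contracted curve is the one behind the smoothness theorem of \cite{RSPW}, and marking a hyperplane section is a device from Fulton--Pandharipande \cite{FP}. Song \cite{Song} has recently used linear systems to study the homology of the Vakil--Zinger space. The vanishing of the top-weight cohomology of $\M_{0,n}(\PP^r,d)$ also follows from work of Farb--Wolfson \cite{FW}.

\subsection*{Further questions}
We mention two directions.
\begin{itemize}
\item \textit{Target}: The degeneration of \cite{KP} exists for every flag variety $G/P$. Which other targets have enough automorphisms to force contractibility?
\item \textit{Degree}: For small $d$ the stack $\M_{g,n}(\PP^r,d)$ can be singular. The homotopy of Section \ref{sec:topology} still exists, and one can ask what it implies about $W_0H_c^\star$.
\end{itemize}

\section{Non-archimedean preliminaries}\label{sec:prelim}

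In this section we recall how dual complexes are related to valuations. A \emph{valued field} is an extension $K$ of $\C$ with a non-archimedean absolute value $K\to\R_{\geq0}$ which is trivial on $\C$. Its valuation ring is denoted by $K^\circ$.

Let $\X$ be a separated Deligne--Mumford stack of finite type over $\C$. We write $\X^\an$ for the topological space underlying its Berkovich analytification \cite[\S 3]{U1}. Its points are the objects $x\in\X(K)$ over valued fields $K$, up to isomorphism and extension of valued fields. For $U=\Spec A$, the space $U^\an$ consists of the multiplicative seminorms $|\cdot|_x$ on $A$ which are trivial on $\C$, with the topology of pointwise convergence. An \'etale surjection $U\to\X$ induces a quotient map $U^\an\to\X^\an$, and every morphism of stacks induces a continuous map.

\begin{defn}
A point $x\in\X(K)$ has \emph{good reduction} if, after an extension of the valued field $K$, it comes from $\X(K^\circ)$. Otherwise it has \emph{bad reduction}.
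\end{defn}

Now let $\X$ be smooth, connected and nonempty. Let $\overline{\X}$ be a \emph{normal crossings compactification}, that is, a smooth proper Deligne--Mumford stack containing $\X$ as the complement of a normal crossings divisor. Let $\Delta$ be the dual complex of this divisor \cite[\S 5]{CGP}. The cone complex $\Sigma$ of $\overline{\X}$ is the infinite cone over $\Delta$. It has an apex $0$ and a continuous scaling by $\R_{\geq 0}$, and
\[ \Sigma\smallsetminus\{0\}\cong\Delta\times\R_{>0}. \]
By properness, a point $x\in\X(K)$ extends to $\overline{\X}(K^\circ)$ after enlarging $K$. If $z_1,\dots,z_m$ are local equations for the branches of the boundary through its reduction, then $\trop(x)\in\Sigma$ is the point $(-\log|z_i|_x)_{i=1}^m$ of the corresponding cone. In particular,
\begin{equation}\label{eq:apex}
\trop(x)=0\quad\Longleftrightarrow\quad x\text{ has good reduction.}
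\end{equation}

\begin{thm}[{\cite{Thu}, \cite[\S 6]{ACP}; see also \cite[\S 1.1]{U2}}]\label{thm:skeleton}
The map $\trop:\X^\an\to\Sigma$ is continuous and has a continuous section $\sigma:\Sigma\to\X^\an$.
\end{thm}

The section sends a point of a cone to the monomial valuation with those weights in the $z_i$. The references also show that $\sigma\circ\trop$ is homotopic to the identity, which we will not need.

\section{Topology of dual complexes}\label{sec:topology}

In this section we prove Theorems \ref{thm:general} and \ref{thm:main}. Let $n$, $d$ and $\X$ be as in Theorem \ref{thm:general}.

\subsection{Moving the target}
For $a=(a_0,\dots,a_r)$, let $T_a$ be the linear transformation
\[ (z_0,\dots,z_r)\longmapsto(z_0+a_0z_0+\cdots+a_rz_r,\ z_1,\dots,z_r). \]
Its determinant is $1+a_0$, so it is invertible on $V=\{1+a_0\neq0\}\subset\mathbb{A}^{r+1}$.

\begin{defn}
For a valued field $K$ and $s>0$, let $K_s$ be the field of rational functions $K(a_0,\dots,a_r)$ with the Gauss absolute value
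\begin{equation}\label{eq:gauss}
\Big|\sum_I c_Ia^I\Big|=\max_I|c_I|\,s^{|I|}.
\end{equation}
For $x\in\X(K)$, put $H(x,s)=T_a\cdot x\in\X(K_s)$ and $H(x,0)=x$.
\end{defn}

\begin{lem}\label{lem:small}
The map $H:\X^\an\times[0,2]\to\X^\an$ is continuous. If $x$ has bad reduction and $s\leq1$, then $H(x,s)$ has bad reduction.
\end{lem}

\begin{proof}
Choose an \'etale surjection $U=\Spec A\to\X$. For fixed $c_I\in A$, the quantity $\max_I|c_I|_x\,s^{|I|}$, with $0^0=1$, is continuous in $(x,s)$. Also $|1+a_0|=\max(1,s)\neq0$. Thus \eqref{eq:gauss} defines a continuous map $U^\an\times[0,2]\to(U\times V)^\an$. Its composition with the action map $(U\times V)^\an\to\X^\an$ is the pullback of $H$ along
\[ U^\an\times[0,2]\to\X^\an\times[0,2]. \]
The latter is a quotient map because $[0,2]$ is compact Hausdorff, so $H$ is continuous.

If $0<s\leq1$, then $|a_j|\leq1$ and $|1+a_0|=1$, so $T_a\in\mathrm{GL}_{r+1}(K_s^\circ)$. Applying $T_a^{-1}$ to a model of $H(x,s)$ over a valuation ring therefore gives a model of $x$.
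\end{proof}

\begin{lem}\label{lem:large}
If $s>1$, then $H(x,s)$ has bad reduction for every $x\in\X^\an$.
\end{lem}

\begin{proof}
The Kontsevich space $\Mbar_{g,n}(\PP^r,d)$ is proper, so it suffices to show that the unique stable limit of $H(x,s)$ has singular domain. Represent $x$ over an algebraically closed field $K$, and extend it to a stable map $f=[f_0:\cdots:f_r]:\mathcal{C}\to\PP^r$ over $K^\circ$. Here the $f_j$ are sections generating $f^*\cO(1)$. Base change to the valuation ring $R$ of an algebraic closure of $K_s$, and put $\epsilon=1/a_0$ and $b_j=a_j/a_0$. Then $0<|\epsilon|<1$, and $H(x,s)$ is the generic fiber of the rational map
\begin{equation}\label{eq:moved}
[h:\epsilon f_1:\cdots:\epsilon f_r],\qquad h=(1+\epsilon)f_0+b_1f_1+\cdots+b_rf_r.
\end{equation}

By \eqref{eq:gauss} we have $|\sum c_Ib^I|=\max|c_I|$ for $c_I\in K$. Hence the residues of $b_1,\dots,b_r$ are algebraically independent over the residue field of $K$, and on the special fiber of $\mathcal{C}$ the section $h$ is the pullback of the generic hyperplane. By Bertini's theorem in characteristic zero, it has $d$ simple zeros $q_1,\dots,q_d$ there, all at smooth unmarked points.

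The sections $h,f_1,\dots,f_r$ have no common zero, so the base ideal of \eqref{eq:moved} is $(h,\epsilon)$. It is supported at the $q_i$. Trivialize $f^*\cO(1)$ near $q_i$, so that $h$ becomes an \'etale coordinate on $\mathcal{C}$ over $R$. The blow-up of the base ideal is then $\{hv=\epsilon u\}\subset\mathcal{C}\times\PP^1_{[u:v]}$, which is again a family of nodal curves. On it, \eqref{eq:moved} extends to the morphism
\[ [u:vf_1:\cdots:vf_r]. \]
The new special fiber consists of the old one, contracted to $o=[1:0:\cdots:0]$, together with a rational curve of degree one at each $q_i$.

Stabilization \cite[\S 3]{BM} collapses only components of degree zero. Hence the stable limit has $d$ components of degree one, and it sends every marking to $o$. If $d\geq2$, its domain is reducible. If $d=1$ and $n\geq2$, its domain is again singular, since a degree one map from a smooth curve is injective.
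\end{proof}

\subsection{Contractibility}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Sigma$ be the cone over the dual complex $\Delta$ of the given compactification. By Theorem \ref{thm:skeleton} and Lemma \ref{lem:small}, the map
\[ F:\Sigma\times[0,2]\to\Sigma,\qquad F(w,s)=\trop H(\sigma(w),s) \]
is continuous, and $F(w,0)=w$. By \eqref{eq:apex} and Lemmas \ref{lem:small} and \ref{lem:large}, we have $F(w,s)\neq0$ whenever $w\neq0$ or $s>1$. Therefore
\[ (w,t)\mapsto F(w,2t)\qquad\text{and}\qquad(w,t)\mapsto F((1-t)w,2),\qquad t\in[0,1], \]
are homotopies of self-maps of $\Sigma\smallsetminus\{0\}$. Performed in succession, they join the identity to the constant map with value $F(0,2)\neq0$. So $\Sigma\smallsetminus\{0\}\cong\Delta\times\R_{>0}$ is contractible, and hence so is $\Delta$.
\end{proof}

It remains to record a standard fact.

\begin{lem}\label{lem:smooth}
If $d>\max(g,2g-2)$, then $\M_{g,n}(\PP^r,d)$ is smooth, connected and nonempty.
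\end{lem}

\begin{proof}
The stack of smooth $n$-pointed genus $g$ curves $C$ with a line bundle $L$ of degree $d$ is smooth and connected. Since $d>2g-2$ we have $H^1(C,L)=0$, so the spaces $H^0(C,L)^{\oplus(r+1)}$ form a vector bundle over it. The open substack of tuples without common zeros is $\M_{g,n}(\PP^r,d)$. It is nonempty because a general line bundle of degree $d>g$ has a base point free pencil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g\leq1$ the hypothesis of Lemma \ref{lem:smooth} reads $d>g$. Apply Theorem \ref{thm:general} to $\X=\M_{g,n}(\PP^r,d)$.
\end{proof}

\section{Irreducibility of strata}\label{sec:strata}

In this section we prove Theorem \ref{thm:strata}. We assume $g=1$ and $d>0$.

\subsection{Radially-aligned graphs and maps}
We use the terminology of \cite{KS}. Let $\G$ be the dual graph of an $n$-pointed prestable curve of genus one, with degrees $\delta(v)\geq0$ on its vertices which sum to $d$. We require $\G$ to be \emph{stable}, meaning that its vertices of degree zero satisfy the usual stability condition. Its \emph{core} is the smallest subgraph of genus one.

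A \emph{radial alignment} is a surjection $\rho:V(\G)\to\{0,\dots,k\}$ which vanishes exactly on the core and strictly increases along paths leading away from it. We call $\rho(v)$ the \emph{level} of $v$. Let $\lambda$ be the lowest level of positive total degree, and let $d_{\min}(\G,\rho)$ be that degree.

\begin{defn}
Let $B(\G,\rho)$ be the disjoint union of $\{1,\dots,k\}$ and the set of core edges. To \emph{contract} $i\in\{1,\dots,k\}$ is to merge levels $i-1$ and $i$ and collapse the edges between them. Core edges are contracted as usual, and degrees add when vertices merge. The symmetric $\Delta$-complex $\Delta_{1,n}(d)$ has as $p$-simplices the isomorphism classes of triples $(\G,\rho,\omega)$, where $d_{\min}(\G,\rho)>1$ and $\omega:B(\G,\rho)\to\{0,\dots,p\}$ is a bijection. Faces are given by contractions, which never decrease $d_{\min}$.
\end{defn}

We recall the construction of $\Mtil_{1,n}(\PP^r,d)$ from \cite[\S\S 3--4]{RSPW}.
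\begin{enumerate}[(i)]
\item Near a curve with dual graph $G$, the smoothing parameters of the nodes give a smooth map from a chart of the stack $\Mfr_{1,n}$ of prestable curves to $\mathbb{A}^{E(G)}$. Subdivide the cone $\R_{\geq0}^{E(G)}$ of edge lengths according to the ordering of the vertices by distance from the core. The stack $\Mfr^\rad_{1,n}$ is locally the pullback of the resulting toric modification of $\mathbb{A}^{E(G)}$ \cite[Proposition 3.3.4]{RSPW}.
\item A curve $C\in\Mfr_{1,n}^\rad$ and the level $\lambda$ determine maps $C\leftarrow\widetilde{C}\to\overline{C}$, which vary in flat families. The curve $\widetilde{C}$ is obtained by inserting rational components at level $\lambda$, and $\overline{C}$ by collapsing all lower levels to a Gorenstein singularity of genus one. (If $\lambda=0$, both maps are isomorphisms.) The components of level $\lambda$ form a connected reduced genus one subcurve $Z\subseteq\overline{C}$ with trivial dualizing sheaf \cite[\S 2.1]{RSPW}. The rest of $\overline{C}$ consists of rational trees attached at nodes.
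\item The stack $\Mtil_{1,n}(\PP^r,d)$ parameterizes stable maps $C\to\PP^r$ with $C\in\Mfr^\rad_{1,n}$ such that $\widetilde{C}\to\PP^r$ factors through $\overline{C}$. It is smooth over $\Mfr_{1,n}^\rad$ \cite[Theorem 4.5.1 and its proof]{RSPW}.
\end{enumerate}
We write $\Mtil(\G,\rho)$ for the locus of maps with aligned dual graph $(\G,\rho)$, and $\Mtil^\iso(\G,\rho)$ for its cover on which an isomorphism with $(\G,\rho)$ is chosen.

\subsection{Strata from linear systems}

\begin{lem}\label{lem:vanishing}
If $D$ is an effective divisor of smooth points of $\overline{C}$ which meets $Z$, then $H^1(\overline{C},\cO(D))=H^1(Z,\cO(D)|_Z)=0$.
\end{lem}

\begin{proof}
Since $H^1(\PP^1,\cO(m-1))=0$ for $m\geq0$, removing a rational leaf does not change $H^1$. So the two groups agree. By Serre duality, the second is dual to the space of regular functions on $Z$ vanishing on $D\cap Z$, which is zero.
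\end{proof}

\begin{prop}\label{prop:irreducible}
The stack $\Mtil^\iso(\G,\rho)$ is empty if $d_{\min}(\G,\rho)=1$. Otherwise it is nonempty and irreducible.
\end{prop}

\begin{proof}
Let $\mathfrak{B}$ parameterize curves $C\in\Mfr^\rad_{1,n}$ whose aligned dual graph is identified with the one underlying $(\G,\rho)$, together with $\delta(v)$ distinct smooth unmarked points on each component $C_v$. By (i), $\mathfrak{B}$ is a bundle over a product of stacks of smooth pointed curves, whose fiber is the torus orbit corresponding to $\rho$. So $\mathfrak{B}$ is irreducible.

The extra points lie at levels $\geq\lambda$. They define a divisor $D$ of smooth points of $\overline{C}$, of which $d_{\min}$ lie on $Z$. By Lemma \ref{lem:vanishing} and cohomology and base change, the spaces $H^0(\overline{C},\cO(D))^{\oplus(r+1)}$ form a vector bundle over $\mathfrak{B}$. Let $\mathfrak{U}$ be the open substack of tuples without common zeros. Such a tuple gives a map $\overline{C}\to\PP^r$. Its pullback to $\widetilde{C}$ is constant on the inserted components, and so descends to $C$. This defines a morphism
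\[ \mathfrak{U}\to\Mtil^\iso(\G,\rho). \]
It is surjective by Bertini's theorem: given $\overline{C}\to\PP^r$, take $D$ to be the preimage of a general hyperplane. Since $\mathfrak{U}$ is irreducible or empty, we only have to decide which.

If $d_{\min}=1$, then $h^0(Z,\cO(D)|_Z)=1$ by Riemann--Roch. All sections therefore vanish at the point $D\cap Z$, and $\mathfrak{U}$ is empty. If $d_{\min}>1$, then Lemma \ref{lem:vanishing} applies to $D-q$ for every $q\in D$. Hence a general section of $\cO(D)$ vanishes at no point of $D$. It has no common zero with the section defining $D$, so $\mathfrak{U}$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
The claims about $\Mtil(\G,\rho)$ follow from Proposition \ref{prop:irreducible}. The cone of $\rho$ in (i) is an orthant, with integral coordinates given by the lengths of the core edges and the $k$ distances between consecutive levels. By (iii), the branches of the boundary at a point of $\Mtil(\G,\rho)$ are therefore indexed by $B(\G,\rho)$. Moving off a branch sets the corresponding coordinate to zero, and so contracts that element of $B(\G,\rho)$.

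By \cite[Definition 5.2]{CGP}, the $p$-simplices of the dual complex are the connected components of the stack of boundary points equipped with $p+1$ distinct ordered branches. This stack is smooth, so we may pass to the dense open substack of points lying on no other branch. There the isomorphism class of $(\G,\rho,\omega)$ is locally constant, where $\omega$ records the ordering. The locus with a given class is the image of $\Mtil^\iso(\G,\rho)$. By Proposition \ref{prop:irreducible}, it is a single component if $d_{\min}(\G,\rho)>1$, and it is empty otherwise. This identifies the simplices with those of $\Delta_{1,n}(d)$, compatibly with relabeling and, by the previous paragraph, with faces.
\end{proof}

\end{document}
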